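\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The finiteness condition in orbifold Zhu theory\\ for intertwining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}_1(U;\phi;(g,h))}
\newcommand{\pf}{\noindent\textbf{Proof:}\quad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
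\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\maketitle

\begin{abstract}
Yamauchi proved that the twisted trace functions of intertwining operators
for a $g$-rational VOA converge and span a modular invariant space, provided
that the inserted module satisfies a cofiniteness condition. We prove his
theorem under a strictly weaker condition and show that the trace functions
give a basis of the space of 1-point functions. We then show that a
finiteness condition cannot be avoided: there is a unitary, strongly finitely
generated, $g$-rational VOA with an irreducible module for which an arbitrary
formal power series occurs as a trace function.
\end{abstract}

\section{Introduction}

Zhu \cite{Z} proved the modular invariance of the trace functions of a
rational, $C_2$-cofinite vertex operator algebra (VOA). Dong, Li and Mason
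\cite{DLM2} extended this to twisted modules, and Miyamoto \cite{M1} to
intertwining operators. Yamauchi \cite{Y} obtained a common generalization.

Let $g,h$ be commuting automorphisms of finite order of a VOA $V$, put
$A=\la g,h\ra$, and let $(U,\phi)$ be an $A$-stable $V$-module. An $h$-stable
intertwining operator $I$ of type $U\times W\to W$, where $W$ is a $g$-twisted
module with stabilizing automorphism $\psi$, has the trace function
\begin{equation}\label{trace}
  S^I(u,\tau)=\tr_W\, o^I(u)\,\psi^{-1}q^{L(0)-c/24},\qquad q=e^{2\pi i\tau}.
\end{equation}
Assume that $V$ is $g$-rational and that
\[
  C^A_{[2,0]}(U)=\la\, a_{[-2]}u,\ b_{[0]}u \mid a\in V,\ b\in V^A,\ u\in U\,\ra
\]
has finite codimension in $U$. Then Theorem 5.1 of \cite{Y} says that the
series \eqref{trace} converge and span the modular invariant space $\CC$ of
1-point functions.

Rationality has since been removed for $C_2$-cofinite VOAs by means of
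pseudo-traces \cite{M2,H}. The case $U=V$ has been studied for quasi-lisse VOAs
\cite{AEL,SYZ}. In the opposite direction, Zhu conjectured that rationality
implies $C_2$-cofiniteness. Liu \cite{Liu} proved, for $g=h=1$ and $U=V$, that
modular invariance holds for every strongly finitely generated rational VOA of
CFT type. He also proved Zhu's conjecture for these VOAs when their irreducible
modules are $C_1$-cofinite. See \cite{P1,P2} for further recent work on the
conjecture. It is therefore natural to ask whether $g$-rationality alone
suffices in Yamauchi's theorem.

We prove two theorems. The first weakens the cofiniteness condition. Let $V'$
and $U'$ be the sums of the eigenspaces of $A$ in $V$ and $U$ for the
non-trivial characters, and put
\begin{equation}\label{CA}
  C^A(U)=C^A_{[2,0]}(U)+U'+\la\, b_{[-1]}u\mid b\in V',\ u\in U\,\ra .
\end{equation}
Let $\I(U)$ be the space of fundamental $h$-stable intertwining operators
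(Definition \ref{defI}). The following is Theorem \ref{main1}.

\medskip\noindent\textbf{Theorem 1.}
{\it Assume that $\dim U/C^A(U)<\infty$. Then $\CC$ has dimension at most
$\dim U/C^A(U)$. If $V$ is $g$-rational, then all trace functions converge on
the upper half plane, and $I\mapsto S^I$ is a linear isomorphism from $\I(U)$
onto $\CC$. In particular, the space of trace functions is invariant under
every element of $\SL_2(\Z)$ which fixes the pair $(g,h)$.}
\medskip

The second theorem answers the question above in the negative, and it also shows
that Theorem 1 covers new cases. Let $M(1)$ be the Heisenberg VOA of rank two and
$M(1)^+$ its subalgebra fixed by $-1$. This VOA is simple, of CFT type, unitary
and strongly finitely generated \cite{DN,DL,Lin}. The following combines
Propositions \ref{rational} and \ref{Vcof} with Theorem \ref{main2}.

\medskip\noindent\textbf{Theorem 2.}
{\it The VOA $V=M(1)^+$ has commuting involutions $g,h$ with the following
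properties.
\begin{enumerate}
\item[(1)] $V$ is $g$-rational. Theorem 1 applies to every $A$-stable
  $C_1$-cofinite module. This includes $V$ itself, which is not
  $C^A_{[2,0]}$-cofinite.
\item[(2)] There are an irreducible $A$-stable $V$-module $U$ and a vector
  $u_0\in U$ such that every series in $q^{1/96}\C[[q^{1/2}]]$ equals
  $S^I(u_0,\tau)$ for some $I\in\I(U)$.
\item[(3)] For this $U$, one of the fusion rules is infinite, some trace
  functions diverge for all $q\neq0$, and the convergent functions
  $S^I(u_0,\tau)$ do not span a modular invariant space.
\end{enumerate}}

The proof of Theorem 1 follows the method of \cite{Z,DLM2,Y}. The additional
input is that a twisted elliptic function can have a single simple pole. This
fact was used for affine Lie algebras by Kuroki and Takebe \cite{KT}. For
strongly rational VOAs and $A=1$, bases of trace functions were obtained by Gao
and Liu \cite{GL}.

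The main new point is Theorem 2. The involutions $g,h$ commute on $M(1)^+$,
but their lifts to $M(1)$ anticommute. An untwisted $V$-module can therefore
carry a twist field of $M(1)$, and the three twist fields involved determine an
elliptic curve. The holomorphic differential of this curve produces
infinitely many intertwining operators. Correlation functions of twist fields go
back to \cite{DFMS}; see \cite{FS} for an algebraic treatment.

Section 2 fixes notation and quotes the results we need. Section 3 determines
the formal 1-point functions without any finiteness condition. Theorem 1 is
proved in Section 4 and Theorem 2 in Section 5.

\section{Basic definition}

We follow the conventions of \cite{Y}. Let $V=\bigoplus_{n\geq0}V_n$ be a VOA
of central charge $c$. Let $g,h,A$ be as above, put $T=|g|$, and set
$V^r=\{a\in V\mid ga=e^{2\pi ir/T}a\}$ for $0\leq r<T$. Let
$U=\bigoplus_{n\in\N}U_{n+\Delta_0}$ be a $V$-module with a representation
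$\phi$ of $A$ such that $\phi(k)Y(a,z)\phi(k)^{-1}=Y(ka,z)$ for $k\in A$.
Define $U^r$ using $\phi(g)$.

Let $W^1,W^2$ be irreducible $g$-twisted modules with lowest weights
$\Delta_1,\Delta_2$. A \emph{$\phi(g)$-twisted intertwining operator} of type
$U\times W^1\to W^2$ is a lower truncated map $I(\cdot,z)$ which satisfies the
$L(-1)$-derivative property and the twisted Jacobi identity, and such that
\begin{equation}\label{select}
  I(u,z)\in \Hom(W^1,W^2)[[z,z^{-1}]]\,z^{\Delta_2-\Delta_1-\Delta_0-r/T}
  \qquad(u\in U^r).
\end{equation}
See \cite[Definition 2.2]{Y}. We write $o^I(u)$ for the mode of $I(u,z)$ which
preserves the level.

We use Zhu's vertex operators
$Y[a,t]=Y(e^{tL(0)}a,e^t-1)=\sum_n a_{[n]}t^{-n-1}$ and the corresponding
Virasoro operators $L[n]$. In this notation, the products which define the
algebra $A_g(V)$ of \cite{DLM1} and its bimodule $A_g(U)$ of \cite{Y} include
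\begin{equation}\label{products}
\begin{aligned}
  a*u&=\res_t\frac{e^t}{e^t-1}Y[a,t]u &&(a\in V^0),\\
  a\circ_g u&=\res_t\frac{e^{rt/T}}{e^t-1}Y[a,t]u &&(a\in V^r,\ r\neq0).
\end{aligned}
\end{equation}

Let $\Gamma(g,h)$ be the group of
$\gamma=\left(\begin{smallmatrix}a&b\\ f&d\end{smallmatrix}\right)\in\SL_2(\Z)$
with $b\equiv0 \pmod{|g|}$, $f\equiv0\pmod{|h|}$ and
$a\equiv d\equiv1\pmod{\mathrm{lcm}(|g|,|h|)}$. Let $M(g,h)$ be its ring of
holomorphic modular forms. Their expansions lie in $\C[[q^{1/T}]]$. We use the
Eisenstein series $E_{2k}$ and $Q_k(\mu,\lambda,\tau)$ of \cite[Section 4.1]{Y}.
The submodule $O(g,h)$ of $M(g,h)\otimes U$ is generated by $U'$ and the elements
\begin{align}
  &a_{[0]}u,\qquad a_{[-2]}u+\sum_{k\geq2}(2k-1)E_{2k}\otimes a_{[2k-2]}u
    &&(a\in V^A),\label{O1}\\
  &-b_{[-1]}u+\sum_{k\geq1}Q_k(\mu,\lambda,\tau)\otimes b_{[k-1]}u ,\label{O2}
\end{align}
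where $gb=\mu b$, $hb=\lambda b$ and $(\mu,\lambda)\neq(1,1)$. Put
$\tilde\omega*_\tau u=L[-2]u-\sum_{l\geq1}E_{2l}L[2l-2]u$.

\begin{df}
A \emph{1-point function} is a linear map $S$ from $U$ to the holomorphic
functions on the upper half plane which, extended linearly over functions of
$\tau$, satisfies
\begin{equation}\label{onept}
  S(O(g,h))=0,\qquad S(\tilde\omega*_\tau u)=q\frac{d}{dq}S(u).
\end{equation}
The space of such maps is $\CC$. A \emph{formal 1-point function} is a solution
of \eqref{onept} with values in a fixed finite sum of spaces
$\tau^jq^\lambda\C[[q^{1/T}]]$, where $j\in\N$ and $\lambda\in\C$.
\end{df}

We use the following known results. None of them involves a cofiniteness
condition.

\begin{thm}\label{known}
\begin{enumerate}
\item[(i)] \textup{(\cite[Theorem 8.1]{DLM1}, \cite[Theorem 3.3]{Y})}
  Let $V$ be $g$-rational. Then $V$ has finitely many irreducible $g$-twisted
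  modules $W^\alpha$, their weight spaces are finite-dimensional, and
  $A_g(V)=\bigoplus_\alpha\End\, W^\alpha(0)$. The map $I\mapsto o^I$ identifies
  the intertwining operators of type $U\times W^\beta\to W^\alpha$ with
  \[
    \Hom_{A_g(V)}\bigl(A_g(U)\otimes_{A_g(V)}W^\beta(0),\,W^\alpha(0)\bigr).
  \]
\item[(ii)] \textup{(\cite[Section 8]{DLM2}, \cite[Section 4.4]{Y})}
  The series \eqref{trace} satisfy \eqref{onept} as formal series.
\item[(iii)] \textup{(\cite[Lemma 5.1 and the proof of Lemma 5.3]{Y})}
  Let $F$ be a linear function on $U$ which vanishes on the constant terms of
  the elements of $O(g,h)$. Then $F$ factors through $A_g(U)$, and
  \begin{equation}\label{sym}
    F(\phi(h)u)=F(u),\qquad F(a*u)=F(u*h^{-1}a)\quad(a\in A_g(V)).
  \end{equation}
  Its value on the constant term of $\tilde\omega*_\tau u$ is
  $F((\omega-c/24)*u)$.
\item[(iv)] \textup{(\cite[Theorem 4.1]{Y})}
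  For $\gamma\in\SL_2(\Z)$ put $(g,h)\gamma=(g^ah^f,g^bh^d)$, and put
  $S|\gamma(u,\tau)=(f\tau+d)^{-k}S(u,\gamma\tau)$ if $L[0]u=ku$. Then
  $S\mapsto S|\gamma$ maps $\CC$ onto $\mathcal{C}_1(U;\phi;(g,h)\gamma)$.
\end{enumerate}
\end{thm}

\section{The space of formal trace functions}

In this section $V$ is $g$-rational and $U$ is arbitrary. Put
$\W=\bigoplus_\alpha W^\alpha$, and let $\Delta_\alpha$ be the lowest weight of
$W^\alpha$. Since $h$ permutes the isomorphism classes of the $W^\alpha$, we can
fix a linear automorphism $\psi$ of $\W$ which permutes the summands and
satisfies $\psi Y(a,z)\psi^{-1}=Y(ha,z)$. It commutes with $L(0)$.

\begin{df}\label{defI}
Let $\I(U)$ be the space of $\phi(g)$-twisted intertwining operators $I$ of type
$U\times\W\to\W$ such that $\psi I(u,z)\psi^{-1}=I(\phi(h)u,z)$ and such that
the modes of $I(u,z)\psi^{-1}$ preserve each $W^\alpha$.
\end{df}

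\begin{lem}\label{top}
Let $F$ be a linear function on $A_g(U)$ satisfying \eqref{sym}. Then there is a
unique $I\in\I(U)$ with $F(u)=\tr_{\W(0)}o^I(u)\psi^{-1}$. If
$F(\omega*u)=\Delta F(u)$ for all $u$, then $I$ vanishes on the summands with
$\Delta_\alpha\neq\Delta$.
\end{lem}

\pf
The trace form of $A_g(V)$ on $\W(0)$ is non-degenerate. So for $u\in A_g(U)$
there is a unique $X_u\in A_g(V)$ with $\tr(aX_u)=F(a*u)$ for all $a\in A_g(V)$.
On $\W(0)$ we have $ha=\psi a\psi^{-1}$. Hence \eqref{sym} gives
\[
  X_{a*u}=aX_u,\qquad X_{u*a}=X_u\,\psi a\psi^{-1},\qquad
  X_{\phi(h)u}=\psi X_u\psi^{-1}.
\]
Thus $u\mapsto X_u\psi$ is a bimodule map from $A_g(U)$ to $\End\,\W(0)$. By
Theorem \ref{known}(i) it equals $o^I$ for a unique intertwining operator $I$.
The operator $\psi^{-1}I(\phi(h)\,\cdot\,,z)\psi$ induces the same bimodule map,
so $I\in\I(U)$.

Conversely, if $I\in\I(U)$ represents $F$, then $o^I(u)\psi^{-1}$ restricted to
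$\W(0)$ lies in $A_g(V)$ and has the defining property of $X_u$. This gives
uniqueness. For the last assertion, note that $\omega X_u=\Delta X_u$.
\qed

\begin{thm}\label{formal}
The map $I\mapsto S^I$ is a linear isomorphism from $\I(U)$ onto the space of
formal 1-point functions.
\end{thm}

\pf
Let $S\neq0$ be a formal 1-point function. The equations \eqref{onept} have
coefficients in $\C[[q^{1/T}]]$, so they do not mix exponents from different
classes modulo $\frac1T\Z$. We may therefore assume
\[
  S=q^\lambda\bigl(F_\tau+O(q^{1/T})\bigr),
\]
where $F_\tau\neq0$ is a polynomial in $\tau$ with coefficients in $U^*$. By
Theorem \ref{known}(iii), each coefficient satisfies \eqref{sym}, and
\[
  F_\tau\bigl((\omega-\Delta)*u\bigr)=\frac1{2\pi i}\frac{d}{d\tau}F_\tau(u),
  \qquad \Delta=\lambda+\frac c{24}.
\]
So $F_\tau$ vanishes on $(\omega-\Delta)^N*A_g(U)$ for large $N$. Since $\omega$
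is central in the semisimple algebra $A_g(V)$, we may take $N=1$. Then $F_\tau$
is independent of $\tau$.

By Lemma \ref{top}, $\Delta$ is one of the $\Delta_\alpha$, and there is
$I\in\I(U)$ such that $S-S^I$ is zero or has a larger leading exponent. There are
only finitely many $\Delta_\alpha$, so repeating this step expresses $S$ as a
trace function.

Now let $0\neq I\in\I(U)$. Among the summands on which $I$ is non-zero, choose a
lowest weight $\Delta$ with minimal real part. The coefficient of
$q^{\Delta-c/24}$ in $S^I$ is the top level trace of the restriction of $I$ to
the summands of lowest weight $\Delta$. It is non-zero by the uniqueness in
Lemma \ref{top}.
\qed

\medskip
The next proposition shows that convergence is itself a finiteness condition.

\begin{prop}\label{necessary}
Let $u\in U$. If the series $S^I(u,\tau)$, $I\in\I(U)$, span an
infinite-dimensional space, then one of them diverges for all $q\neq0$.
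\end{prop}

\pf
Let $\Lambda=\bigcup_\alpha(\Delta_\alpha-c/24+\frac1T\N)$. By Theorem
\ref{formal}, the trace functions are the series
$\sum_{\lambda\in\Lambda}F_\lambda q^\lambda$, with $F_\lambda\in U^*$, which
satisfy \eqref{onept}. Each coefficient of \eqref{onept} is a finite linear
relation among values of the $F_\lambda$. Hence $\I(U)$ is the full dual of a
quotient of $\bigoplus_{\lambda\in\Lambda}U$.

By hypothesis, infinitely many of the copies of $u$ are linearly independent in
this quotient. We can prescribe the corresponding coefficients $F_\lambda(u)$
arbitrarily, for instance as $e^{|\lambda|^2}$.
\qed

\section{Modular invariance}

Let $C^A(U)$ be the subspace \eqref{CA}. It is graded by $L[0]$.

\begin{thm}\label{main1}
Assume that $n=\dim U/C^A(U)$ is finite.
\begin{enumerate}
\item[(1)] Every formal 1-point function converges, and every 1-point function
  is the sum of a unique formal one. Moreover $\dim\CC\leq n$.
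\item[(2)] If $V$ is $g$-rational, then $I\mapsto S^I$ is an isomorphism from
  $\I(U)$ onto $\CC$. The space of trace functions is invariant under all
  $\gamma$ with $(g,h)\gamma=(g,h)$, and in particular under $\Gamma(g,h)$.
\end{enumerate}
\end{thm}

\pf
Choose $L[0]$-homogeneous vectors $u_1,\dots,u_n$ spanning a complement of
$C^A(U)$. By \eqref{O1} and \eqref{O2}, every homogeneous element of $C^A(U)$ is
congruent modulo $O(g,h)$ to an $M(g,h)$-linear combination of vectors of
smaller $L[0]$-weight. The weights of $U$ are bounded below, so induction gives
\begin{equation}\label{gen}
  M(g,h)\otimes U=\sum_{i=1}^n M(g,h)\otimes u_i+O(g,h).
\end{equation}
A formal or holomorphic 1-point function $S$ is therefore determined by the
vector $\vec S=(S(u_1),\dots,S(u_n))$. Applying \eqref{gen} to the vectors which
occur in $\tilde\omega*_\tau u_i$, we obtain
\[
  q\frac{d}{dq}\vec S=B\vec S,
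\]
where $B$ is a matrix which does not depend on $S$ and is holomorphic in
$q^{1/T}$ on the unit disc.

This system has a singularity of the first kind at $0$ and no other singularity
in the disc. So its formal solutions converge on the upper half plane, and they
form the whole $n$-dimensional space of holomorphic solutions. By \eqref{gen},
every $S(u)$ is an $M(g,h)$-linear combination of the $S(u_i)$. This proves (1).
Part (2) follows from (1), Theorem \ref{formal} and Theorem \ref{known}(iv).
\qed

\medskip
For $V$ of CFT type, $U$ is called \emph{$C_1$-cofinite} if the vectors
$a_{[-1]}u$, with $a$ of positive $L[0]$-weight, span a subspace of finite
codimension. This is the usual notion, transported by Zhu's isomorphism between
the two vertex operator structures.

\begin{prop}\label{C1}
Let $V$ be of CFT type and assume that $R=V/(V_{[-2]}V+V'_{[-1]}V)$ is
finite-dimensional. Then $\dim U/C^A(U)<\infty$ for every $C_1$-cofinite $U$.
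\end{prop}

\pf
The operators $a_{[-1]}$ make $R$ a graded commutative algebra, and they make
$U/(V_{[-2]}U+V'_{[-1]}U)$ a graded $R$-module. This module is finitely
generated by the graded Nakayama lemma, and it maps onto $U/C^A(U)$.
\qed

\section{A $g$-rational VOA with arbitrary trace functions}

\subsection{The VOA and its Fock modules}

Let $M(1)$ be generated by $x,y$, with $\la x,y\ra=1$ and
$\la x,x\ra=\la y,y\ra=0$. Its central charge is $2$. Give $x$ the charge $1$ and
$y$ the charge $-1$, and write $\ch$ for the total charge. Then $V=M(1)^+$ is the
subspace of even charge. Let $g$ act on $V$ as $i^{\ch}$, and let $h$ interchange
$x$ and $y$. These are commuting involutions of $V$, so $T=2$.

For $\alpha\in\{\frac14,\frac12,\frac34\}$ let $N_\alpha$ be the Fock space of
\[
  x(z)=\sum_{m\in-\alpha+\Z}x_mz^{-m-1},\qquad
  y(z)=\sum_{n\in\alpha+\Z}y_nz^{-n-1},\qquad [x_m,y_n]=m\delta_{m+n,0}.
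\]
Its vacuum vector $v_\alpha$ is killed by the positive modes, and has charge $0$
and weight $\alpha(1-\alpha)/2$. Each $N_\alpha$ is a twisted $M(1)$-module
\cite{FLM,Li}. Let $N_\alpha^+$ and $N_\alpha^-$ be its parts of even and odd
charge.

The spaces $N_{1/4}^\pm$ and $N_{3/4}^\pm$ are $g$-twisted $V$-modules. Their top
levels are one-dimensional. They are spanned by $v_{1/4}$ and $v_{3/4}$, of weight
$\frac3{32}$, and by $x_{-1/4}v_{1/4}$ and $y_{-1/4}v_{3/4}$, of weight
$\frac{11}{32}$. Let $\psi$ be the involution of $N_{1/4}\oplus N_{3/4}$ which
interchanges $v_{1/4}$ with $v_{3/4}$ and $x_m$ with $y_m$. Then
$\psi Y(a,z)\psi^{-1}=Y(ha,z)$.

The space $N_{1/2}^+$ is an irreducible untwisted $V$-module \cite{DN}. It is
$A$-stable: let $\phi(g)=i^{\ch}$, and let $\phi(h)$ fix $v_{1/2}$ and interchange
$x_m$ with $y_m$.

\subsection{$g$-rationality}

\begin{lem}\label{zhu}
We have $A_g(V)\cong\C^4$. Its irreducible modules are the four top levels above.
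\end{lem}

\pf
Let $\pi:V\to A_g(V)$ be the projection. It kills $V^1$ and $L[-1]V$. Put
$k_0(t)=e^t/(e^t-1)$ and $k_1(t)=e^{t/2}/(e^t-1)$. By \eqref{products},
\begin{equation}\label{mult}
  \pi(v)\pi(w)=\res_t\,k_r(t)\,\pi(Y[v,t]w)\qquad(v\in V^r).
\end{equation}
For $r=1$ both sides are zero.

\smallskip\noindent\emph{Step 1: a recursion.}
For even $n$ and $a_1,\dots,a_n\in\{x,y\}$, put
\[
  \Phi(a_1,s_1;\dots;a_n,s_n)=\pi\bigl(Y[a_1,s_1]\cdots Y[a_n,s_n]\vac\bigr).
\]
The coefficients of these series span $A_g(V)$. By Wick's theorem, $\Phi$ is the
expansion of a power series in the $s_i$ divided by $\prod_{i<j}(s_i-s_j)^2$, and
it is symmetric in the pairs $(a_i,s_i)$. Its polar part along $s_i=s_j$ is
$\la a_i,a_j\ra(s_i-s_j)^{-2}$ times the function $\Phi$ of the other pairs. It is
translation invariant because $\pi$ kills $L[-1]V$.

Apply \eqref{mult} to $v=Y[a_1,s_1]Y[a_2,s_2]\vac$ and
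$w=Y[a_3,s_3]\cdots Y[a_n,s_n]\vac$. Here $r=0$ if $a_1\neq a_2$, and $r=1$
otherwise. The series $\pi(Y[v,t]w)$ is the expansion of
$\Phi(a_1,s_1+t;a_2,s_2+t;a_3,s_3;\dots)$ in the region where $t$ dominates the
$s_i$. Each homogeneous component of its product with $k_r(t)$ is rational in
$t$, with poles at $0$ and at $s_j-s_i$ for $i\leq2<j$. The residue theorem gives
\begin{equation}\label{rec}
  \Phi(a_1,s_1;\dots;a_n,s_n)=\pi(v)\pi(w)
  -\sum_{i\leq2<j}\la a_i,a_j\ra\,
  \partial_t\bigl[k_r(t)\,\Phi_{ij}(t)\bigr]_{t=s_j-s_i}.
\end{equation}
Here $\Phi_{ij}(t)$ is obtained by deleting the $i$th and $j$th pairs and
replacing $s_{3-i}$ by $s_{3-i}+t$. By induction on $n$, the algebra $A_g(V)$ is
generated by the coefficients of
\[
  F(s)=\pi(Y[x,s]y)=s^{-2}+\sum_{k\geq0}f_ks^k .
\]

\noindent\emph{Step 2: a functional equation.}
Put
\begin{align*}
  K_0(t)&=k_0(t)-\tfrac12=t^{-1}+\tfrac1{12}t-\tfrac1{720}t^3+\cdots,\\
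  K_1(t)&=k_1(t)=t^{-1}-\tfrac1{24}t+\tfrac7{5760}t^3+\cdots .
\end{align*}
Both are odd functions. Put
\begin{align*}
  \ell(p,p')&=K_1(p)F'(p'-p)-K_1'(p)F(p'-p),\\
  m(p,p')&=K_0(p)F'(p+p')+K_0'(p)F(p+p').
\end{align*}
Consider $\Phi=\Phi(x,s_1;x,s_2;y,s_3;y,s_4)$, and set $p_1=s_1-s_3$,
$p_2=s_2-s_4$, $p_3=s_1-s_4$ and $p_4=s_2-s_3$. Applying \eqref{rec} first to the
points $s_1,s_2$ and then to the points $s_1,s_3$, we get
\begin{equation}\label{FE}
\begin{aligned}
  \Phi&=\ell(p_1,p_2)+\ell(p_2,p_1)+\ell(p_3,p_4)+\ell(p_4,p_3)\\
      &=F(p_1)F(p_2)-m(p_3,p_4)-m(p_4,p_3).
\end{aligned}
\end{equation}
Thus a product of two coefficients of $F$ is a linear combination of coefficients
of $F$. By Step 1, the elements $1,f_0,f_1,\dots$ span $A_g(V)$.

The variables $p_1,p_2,p_3$ are independent, and $p_3+p_4=p_1+p_2$. So \eqref{FE}
also shows that
\[
  (\ell+m)(p,s-p)+(\ell+m)(s-p,p)=\sum_n e_n(s)p^n
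\]
does not depend on $p$. In particular $e_1=e_2=0$.

\smallskip\noindent\emph{Step 3: a differential equation.}
Put $\check F(s)=F(-s)$. In a product of some $K_r$ with $F$ or $\check F$, let
$\partial_1$ differentiate the first factor and $\partial_2$ the second, and put
$\partial=\partial_1+\partial_2$. Taylor expansion in $p$ gives
\begin{align}
  e_1&=\tfrac23F'''-\tfrac1{24}F'
     +\partial\bigl[(\partial_1+2\partial_2)K_1\check F-\partial_1K_0F\bigr],
     \label{e1}\\
  e_2&=-\tfrac23F''''+\tfrac16F''-\tfrac1{128}F
     -\tfrac12\partial\bigl[(\partial_1+2\partial_2)^2K_1\check F
     -\partial_1^2K_0F\bigr].\notag
\end{align}
The equation $2(e_1'+e_2)=0$ reads
\[
  \tfrac14F''-\tfrac1{64}F
  +\partial_1(\partial_1+\partial_2)(\partial_1+2\partial_2)(K_1\check F-K_0F)=0 .
\]
Hence the even part $F_+$ and the odd part $F_-$ of $F$ satisfy
\begin{equation}\label{ODE}
  (\tfrac14+2\kappa_\pm')F_\pm''+3\kappa_\pm''F_\pm'
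  +(\kappa_\pm'''-\tfrac1{64})F_\pm=0,
\end{equation}
where
\begin{align*}
  \kappa_+&=K_1-K_0=-\tfrac12\tanh\tfrac s4=-\tfrac s8+\tfrac{s^3}{384}+\cdots,\\
  \kappa_-&=-K_1-K_0=-\tfrac12\coth\tfrac s4=-\tfrac2s+\cdots .
\end{align*}
Up to terms of higher order, the operator in \eqref{ODE} sends $s^k$ to
$\frac1{64}k(k+2)s^k$ in the even case, and to $4(k-1)(k-3)s^{k-4}$ in the odd
case. So every $f_k$ is a linear combination of $1,f_0,f_1,f_3$. Therefore
$\dim A_g(V)\leq4$.

\smallskip\noindent\emph{Step 4: four characters.}
On a top level, $F(s)$ acts as the Laurent expansion at $s=0$ of
$\sum_m x_my_{-m}e^{-ms}$. On $v_\alpha$ this is the function
$G_\alpha(s)=-\frac{d}{ds}\frac{e^{\alpha s}}{e^s-1}$. On $x_{-1/4}v_{1/4}$ it is
$G_{1/4}(s)+\frac14e^{s/4}$, and on $y_{-1/4}v_{3/4}$ it is
$G_{3/4}(s)+\frac14e^{-s/4}$. These four functions are distinct. So $A_g(V)$ has
four distinct characters, and the lemma follows.
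\qed

\begin{prop}\label{rational}
The VOA $V$ is $g$-rational. Its irreducible $g$-twisted modules are
$N_{1/4}^\pm$ and $N_{3/4}^\pm$.
\end{prop}

\pf
Let $W$ be an admissible $g$-twisted module, and let $\Omega(W)$ be the subspace
killed by all modes which lower the degree. It is an $A_g(V)$-module
\cite[Theorem 5.3]{DLM1}. By Lemma \ref{zhu} it is a sum of one-dimensional
modules with $L(0)$-weights in $\Lambda=\{\frac3{32},\frac{11}{32}\}$. The two
elements of $\Lambda$ are not congruent modulo $\frac12\Z$.

A one-dimensional submodule $X\subset\Omega(W)$ of weight $\Delta$ generates a
$V$-module with weights in $\Delta+\frac12\N$ and with top level $X$. A non-zero
submodule of it has lowest weight in $\Lambda$, and so contains $X$. Hence the
submodule $W_0$ generated by $\Omega(W)$ is completely reducible.

Suppose that $W_0\neq W$. Choose a non-zero vector in $\Omega(W/W_0)$ of weight
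$\Delta\in\Lambda$. Since $L(0)$ is semisimple on $W_0$, this vector lifts to a
generalized eigenvector $w\in W$ of weight $\Delta$. A lowering mode sends $w$ to
a vector of $W_0$ with weight in $\Delta-\frac12\Z_{>0}$. No such weight occurs
in $W_0$. So $w\in\Omega(W)\subset W_0$, which is a contradiction.

Finally, the weights of each of the four Fock modules lie in
$\Delta+\frac12\N$ for a single $\Delta\in\Lambda$, and its top level is
one-dimensional. So it is irreducible, and the list is complete by Lemma
\ref{zhu}.
\qed

\begin{prop}\label{Vcof}
Every $A$-stable $C_1$-cofinite $V$-module $U$ satisfies $\dim U/C^A(U)<\infty$.
On the other hand, $V/C^A_{[2,0]}(V)$ is infinite-dimensional.
\end{prop}

\pf
In the algebra $V/(V_{[-2]}V+V^1_{[-1]}V)$, formula \eqref{mult} holds with
$k_0=k_1=1/t$. Steps 1 and 2 above remain valid with $K_0=K_1=1/t$, and
\eqref{e1} holds without the term $\frac1{24}F'$. The resulting operator sends
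$s^k$ to $\frac23k(k-2)(k+2)s^{k-3}$ for even $k$, and to
$\frac23(k-1)(k-2)(k-3)s^{k-3}$ for odd $k$. So $f_k=0$ for $k\geq4$, and the
algebra has dimension at most $5$. Since $V^1\subset V'$, Proposition \ref{C1}
gives the first assertion.

The Poisson algebra $M(1)/M(1)_{[-2]}M(1)=\C[x,y]$ has zero bracket. So the map
$V\to\C[x,y]$ kills $C^A_{[2,0]}(V)$. Its image is the infinite-dimensional space
of even polynomials.
\qed

\subsection{Intertwining operators}

From now on $U=N_{1/2}^+$ and $u_0=v_{1/2}$. The vector $u_0$ is fixed by $A$, and
$L[0]u_0=\frac18u_0$. Put $\beta(z)=z^{1/4}(z-1)^{1/2}$. We expand $\beta$ at $0$,
$1$ and $\infty$ as
\[
  iz^{1/4}(1-z)^{1/2},\qquad t^{1/2}(1+t)^{1/4},\qquad z^{3/4}(1-z^{-1})^{1/2},
\]
where $t=z-1$. Define
\[
  \rho(z)=\frac{\beta(z)}{z(z-1)},\qquad
  G(z,w)=\partial_z\Bigl(\frac{\beta(z)}{\beta(w)}\,\frac1{w-z}\Bigr).
\]
The form $\rho(z)\,dz$ is the holomorphic differential of the elliptic curve
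$\beta^4=z(z-1)^2$. Let $v'$ be the vector of the graded dual of $N_{3/4}$ which is
dual to $v_{3/4}$. Direct inspection gives the following two facts.
\begin{enumerate}
\item[(a)] $G(z,w)-(z-w)^{-2}$ is regular along $z=w\neq0,1$.
\item[(b)] In the variable $z$, the functions $\rho$ and $G$ are $O(z^{-3/4})$,
  $O((z-1)^{-1/2})$ and $O(z^{-5/4})$ at $0$, $1$ and $\infty$. In the variable
  $w$, the function $G$ is $O(w^{-1/4})$, $O((w-1)^{-1/2})$ and $O(w^{-7/4})$ at
  these points. These are the orders of the fields $x$ and $y$ applied to
  $v_{1/4}$, $v_{1/2}$ and $v'$.
\end{enumerate}

Fix $k\in\N$. To $n+k$ letters $x$ at points $z_i$ and $n$ letters $y$ at points
$w_j$ we attach the function
\begin{equation}\label{wick}
  \Psi^{(k)}=\sum_{\iota}\ \prod_{j=1}^nG(z_{\iota(j)},w_j)
  \prod_{i\notin\mathrm{Im}\,\iota}\rho(z_i),
\end{equation}
where $\iota$ runs over the injections $\{1,\dots,n\}\to\{1,\dots,n+k\}$. If the
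total charge of the letters is not $k$, we put $\Psi^{(k)}=0$. The function
\eqref{wick} is the product of $\prod_i\beta(z_i)\prod_j\beta(w_j)^{-1}$ and a
rational function. The latter has finite poles only where a variable equals $0$ or
$1$, or where $z_i=w_j$.

\begin{lem}\label{intertw}
For $k\in4\N$ there is a $\phi(g)$-twisted intertwining operator $I^{(k)}$ of type
$U\times N_{1/4}^+\to N_{3/4}^+$ whose matrix coefficients at $z=1$ are given by
\eqref{wick} as described below. The component of $I^{(k)}(u,z)w_1$ along $w_2$
vanishes unless
\begin{equation}\label{charge}
  \ch(u)+\ch(w_1)-\ch(w_2)=k .
\end{equation}
\end{lem}

\pf
Let $X_0,X_1,X_\infty$ be words in the modes of $N_{1/4},N_{1/2},N_{3/4}$, and
attach a variable to each letter. Expand $\Psi^{(k)}$ with the variables of
$X_0,X_1,X_\infty$ near $0,1,\infty$ respectively. Within each word, use the radial
order given by the word. Extracting the coefficient prescribed by the modes gives a
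number, which we denote by
\[
  \bigl\la v'X_\infty,\ J(X_1v_{1/2})\,X_0v_{1/4}\bigr\ra .
\]

We check that this depends only on the three vectors. At each of the three points,
the difference of the two expansions of $G(z,w)$ is the commutator $[x(z),y(w)]$ in
the corresponding Fock space. At $0$, for example, it is
\[
  -\partial_z\Bigl((z/w)^{1/4}\sum_{n\in\Z}z^{-n-1}w^n\Bigr)
  =\sum_{m\in-1/4+\Z}m\,z^{-m-1}w^{m-1}.
\]
So the numbers above respect the commutation relations. By (b), they vanish when a
positive mode stands next to $v_{1/4}$ or $v_{1/2}$, or a negative mode stands next
to $v'$. Hence they define a trilinear form $\la w',J(u)w\ra$ on the Fock spaces,
and \eqref{charge} holds.

Fix $w',u,w$ and add further letters $a_1,\dots,a_l$ at variable points. We obtain
one function of these points. Its expansions at $\infty$, $0$ and $1$ are the matrix
coefficients in which the product of the fields $a_1,\dots,a_l$ is applied to $w'$,
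$w$ and $u$ respectively.

Let $v=(a_1)_{(-n_1-1)}\cdots(a_l)_{(-n_l-1)}\vac$. By associativity for twisted
modules \cite{Li}, the operator $Y(v,z)$ is obtained from $a_1(z_1)\cdots a_l(z_l)$
by the same procedure in each of the three Fock spaces. One multiplies by
$\prod_{i<j}(z_i-z_j)^2$, substitutes $z_i=z+t_i$, divides by
$\prod_{i<j}(t_i-t_j)^2$, and takes the coefficient of
$t_1^{n_1}\cdots t_l^{n_l}$. Therefore the three series
\[
  \la w',Y(v,z)J(u)w\ra,\qquad \la w',J(u)Y(v,z)w\ra,\qquad
  \la w',J(Y(v,z-1)u)w\ra
\]
are the expansions at $\infty$, $0$ and $1$ of a single element of
$\beta(z)^{\ch(v)}\C[z,z^{-1},(z-1)^{-1}]$.

For $v\in V^r$ the charge is even, and this element lies in
$z^{-r/2}\C[z,z^{-1},(z-1)^{-1}]$, with the standard expansions of $z^{-r/2}$. This
is the twisted Jacobi identity at the point $1$. Restrict to the parts of even charge
and put
\[
  I^{(k)}(u,z)=z^{L(0)}J(z^{-L(0)}u)z^{-L(0)}.
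\]
The Jacobi identity for $I^{(k)}$ follows by scaling. Comparing the commutator
formula for $L(0)$ with this definition gives the $L(-1)$-derivative property. Lower
truncation follows from the grading.

It remains to check \eqref{select}. In both $N_{1/4}^+$ and $N_{3/4}^+$, the level of
a vector is congruent to $\ch/4$ modulo $\Z$. For $u\in U^r$ we have
$\ch(u)/4\equiv r/2$. Since $4$ divides $k$, condition \eqref{charge} shows that
$I^{(k)}(u,z)$ changes the level by an element of $r/2+\Z$. This is \eqref{select}.
\qed

\subsection{Trace functions}

\begin{thm}\label{main2}
Every series in $q^{1/96}\C[[q^{1/2}]]$ equals $S^I(u_0,\tau)$ for some $I\in\I(U)$.
Moreover:
\begin{enumerate}
\item[(1)] The space of intertwining operators of type
  $U\times N_{1/4}^+\to N_{3/4}^+$ is infinite-dimensional.
\item[(2)] For some $I$, the series $S^I(u_0,\tau)$ diverges for all $q\neq0$.
\item[(3)] For some $I$, the series $S^I(u_0,\tau)$ converges, but no $\gamma$ with
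  $f\neq0$ transforms it into a trace function evaluated at $u_0$.
\end{enumerate}
\end{thm}

\pf
Let $c_0,c_1,\dots$ be any complex numbers. By \eqref{charge}, each matrix
coefficient of $I=\sum_jc_jI^{(4j)}$ is a finite sum. So $I$ is an intertwining
operator of type $U\times N_{1/4}^+\to N_{3/4}^+$. Extend it to $N_{3/4}^+$ by
$\psi I(\phi(h)u,z)\psi$, and to the two odd modules by zero. Since $\psi$ and
$\phi(h)$ are involutions, the result lies in $\I(U)$. Since $\phi(h)u_0=u_0$, the two
even modules contribute equally to the trace, and
\[
  S^I(u_0,\tau)=2\sum_{j\geq0}c_j\,
  \tr_{N_{1/4}^+}\,\psi\, o^{I^{(4j)}}(u_0)\,q^{L(0)-1/12}.
\]

The map $\psi$ reverses the charge. By \eqref{charge}, only vectors of charge $2j$
contribute to the $j$th trace. The lowest level of such a vector is $j/2$, and at this
level they are the multiples of $x_{-1/4}^{2j}v_{1/4}$. The image of this vector under
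$\psi$ is $y_{-1/4}^{2j}v_{3/4}$, and the dual vector of that image is a non-zero
multiple of $v'x_{1/4}^{2j}$. So the corresponding diagonal entry is a non-zero
multiple of
\[
  \bigl\la v'x_{1/4}^{2j},\ J(u_0)\,x_{-1/4}^{2j}v_{1/4}\bigr\ra .
\]
No letter $y$ occurs here, so \eqref{wick} is a product of $4j$ factors $\rho$. The
leading coefficients of $\rho$ at $\infty$ and $0$ are $1$ and $-i$. Hence this number
is $(-1)^j$.

Since $\frac3{32}-\frac1{12}=\frac1{96}$, the $j$th trace lies in
$q^{1/96+j/2}\C[[q^{1/2}]]$ and has a non-zero leading coefficient. We can therefore
choose $c_0,c_1,\dots$ successively so as to obtain any prescribed series. This proves
the first assertion, and (1) and (2) follow.

For (3), take $S^I(u_0,\tau)=q^{1/96}$. By Proposition \ref{rational}, every trace
function on a $g$-twisted module takes values in $q^{1/96}\C[[q^{1/4}]]$. So every
convergent one has period $96$. If $f\neq0$, the function
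$(f\tau+d)^{-1/8}e^{2\pi i\gamma\tau/96}$ has no zeros and tends to $0$ along
horizontal lines. So it is not periodic.
\qed

\begin{rem}
Theorem \ref{main1} gives a sufficient condition for the conclusion of Yamauchi's
theorem, and Proposition \ref{necessary} gives a necessary one. We do not know whether
finiteness of the fusion rules is sufficient. Our example has $g\neq1$, so it does not
affect Zhu's conjecture, which concerns the case $g=1$.
\end{rem}

\end{document}
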